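\documentclass[11pt]{llncs}
\usepackage{amsmath}
\usepackage{cite}
\usepackage{listings}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\DeclareMathOperator{\early}{early}
\DeclareMathOperator{\late}{late}
\DeclareMathOperator{\cnt}{count}

\begin{document}

\title{Maximal Independent Sets of Sparse Graphs,\\ One Vertex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Eppstein's time bounds for generating the maximal independent sets of a sparse graph: constant per set when the degree is bounded, $O(n)$ in minor-closed families, and subquadratic when the degeneracy is bounded. All three follow from the classical search tree of Tsukiyama et al., with suitable vertex orderings. The last bound improves to $O(n)$ worst-case delay, and the constant in the first becomes polynomial in the degree. The proof does not use Eppstein's dynamic dominance data structures. We show separately that their bounds can both be obtained from a single trie.
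\end{abstract}

\section{Introduction}

We consider the problem of listing every maximal independent set of a sparse $n$-vertex graph. For arbitrary graphs, polynomial time per set has long been known~\cite{TIAS,LLR,JYP}; see~\cite{MU,CGMUV} for later improvements in time and space. Eppstein~\cite{Epp} showed that sparse graphs allow much better bounds. His algorithms use $O(n)$ space and have polynomial delay. Their time per set is $O(1)$ for bounded degree graphs, $O(n)$ for minor-closed families, and $O(n^{2-1/k})$ for graphs that can be oriented with out-degree at most~$k$. Each bound has its own machinery. The first maintains a changing collection of candidate moves and amortizes the cost of sorting them. The other two rest on data structures for dynamic dominance, built respectively from a hierarchy of merged vertices and from a tradeoff between high and low degrees.

We prove all three bounds with one short recursive procedure. For bounded degree it needs only the graph and the current set, and the analysis is a geometric series. For the other two classes it needs one table of counters, and the analysis is the observation that each vertex enters the current set at most once along a path of the search tree. The results are also stronger. We obtain $O(n)$ delay for all graphs of bounded degeneracy, a bound we have not seen elsewhere. For bounded degree the dependence on the degree is polynomial instead of exponential, which answers one case of a question in~\cite{Epp}. These proofs are complete by the end of Section~\ref{sec:degree}. Section~\ref{sec:dom}, which they do not use, gives a common proof of Eppstein's two dominance theorems.

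All algorithms are deterministic and run on a RAM with $O(\log n)$-bit words. The \emph{delay} is the longest time before the first output, between two outputs, or after the last. Any bound of constant time per set, including the one in~\cite{Epp}, requires two conventions: linear time is allowed for initialization, and a set is output by having it present in memory. Printing each set in full would not affect our $O(n)$ bounds.

\section{Ordered Generation}

We use the search tree of Tsukiyama, Ide, Ariyoshi, and Shirakawa~\cite{TIAS}; see also~\cite{LLR,JYP}. Number the vertices of $G$ from $1$ to $n$, and let $G_i$ be the subgraph induced by $\{1,\dots,i\}$. The nodes at \emph{level} $i$ of the tree are the maximal independent sets of $G_i$. Thus the root is the empty set at level~$0$, and the sets to be listed form level~$n$. The \emph{parent} of a node $T$ at level $i$ is obtained from $T\setminus\{i\}$ by scanning the vertices $i-1,i-2,\dots,1$ and adding each one that keeps the set independent. The downward direction of this scan will be useful.

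The tree depends on the numbering. Eiter, Gottlob, and Makino~\cite{EGM} combined a tree of this kind with a degeneracy ordering to list hypergraph transversals, a technique known as \emph{ordered generation}~\cite{BDM}. Eppstein also uses a degeneracy ordering, in a different tree whose nodes are all maximal in the whole graph.

\section{Basic Search Algorithm}

Write $N(v)$ for the set of neighbors of $v$, write $B(v)=\{u\in N(v):u<v\}$ for its earlier neighbors, and let $B(X)=\bigcup_{x\in X}B(x)$. A set \emph{dominates} its members and their neighbors, so an independent set is maximal exactly when it dominates every vertex.

Let $S$ be a node at level $i-1$, and let
\[
X=S\cap B(i),\qquad T=(S\setminus X)\cup\{i\}.
\]
Call a vertex $u<i$ \emph{exposed} if $u\notin S$ and $N(u)\cap S\subseteq X$. The next lemma is the child test of~\cite{TIAS}, in the form given by our parent rule.

\begin{lemma}\label{lem:children}
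The only possible children of $S$ are $S$ and $T$. The set $S$ is a child if and only if $X\ne\emptyset$. The set $T$ is a child if and only if every exposed vertex lies in $B(i)\cap B(X)$. At least one of the two is a child.
\end{lemma}

\begin{proof}
A node at level $i$ that omits $i$ is already maximal in $G_{i-1}$, so it equals its parent. The set $S$ is such a node exactly when it dominates $i$, that is, when $X\ne\emptyset$. A child of $S$ that contains $i$ is a subset of the independent set $T$, so by maximality it equals~$T$.

The vertices of $G_{i-1}$ not dominated by $S\setminus X$ are the members of $X$ and the exposed vertices. Hence $T$ is maximal in $G_i$ exactly when all exposed vertices lie in $B(i)$. In that case, its parent is $S$ exactly when the downward scan accepts the members of $X$ and rejects the exposed vertices. For this to happen, each exposed vertex must have a later neighbor in $X$, that is, must lie in $B(X)$. The same condition suffices, by induction along the scan, because $X$ is independent.

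Finally, if $X=\emptyset$ then no vertex is exposed, by the maximality of $S$, so $T$ is a child.
\end{proof}

\begin{lstlisting}[float=t,caption={Depth first search of the tree. The set $S$ is modified in place.},label={lst:search}]
def search(i):      # S is a node at level i-1
    if i > n:
        output S
        return
    X = S intersect B(i)
    if X is nonempty:
        search(i+1)
    if every exposed vertex is in both B(i) and B(X):
        delete X from S; insert i into S
        search(i+1)
        delete i from S; insert X into S
\end{lstlisting}

By Lemma~\ref{lem:children}, calling \lstinline$search(1)$ in Listing~\ref{lst:search} with $S=\emptyset$ traverses the tree and outputs each maximal independent set of $G$ once. All leaves are at level $n$. Therefore, between outputs, the search only climbs part of one root-to-leaf path and descends part of another.

\section{Sparse Independent Sets}\label{sec:sparse}

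Call $G$ \emph{$k$-degenerate} if it has a numbering with $|B(v)|\le k$ for all $v$. Such a graph has at most $kn$ edges. The numbering can be found in linear time by repeatedly deleting a vertex of minimum degree and giving it the largest unused number~\cite{MB}. In this section we use this numbering and treat $k$ as a constant.

The only difficulty in Listing~\ref{lst:search} is the test on exposed vertices, since a member of $X$ may have many later neighbors. However, $B(X)$ has at most $k^2$ vertices, and outside $B(X)$ we only need to know whether an exposed vertex exists. For this purpose we store the following, along with $S$ and the current index~$i$.
\begin{itemize}
\item For each vertex $u$, the set $\early(u)=B(u)\cap S$, as a $k$-bit mask, and the number $\late(u)$ of later neighbors of $u$ in $S$.
\item For each set $Y$ that is contained in some $B(v)$, a counter
\[
\cnt(Y)=\bigl|\{u<i : u\notin S,\ \late(u)=0,\ \early(u)=Y\}\bigr|.
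\]
\item For each vertex $v$, an array of pointers, indexed by masks, to the counters of the subsets of $B(v)$. Equal subsets share one counter.
\end{itemize}
Treating the two edge directions separately is an idea used in~\cite{Epp}, and tables indexed by subsets of earlier neighborhoods are a known tool for degenerate graphs; see for instance~\cite{DGMR}.

\begin{lemma}\label{lem:counters}
This information takes $O(n)$ space and can be initialized in $O(n)$ time. Changing $i$ by one takes $O(1)$ time, inserting or deleting a vertex $x$ takes $O(1+\deg x)$ time, and the test on exposed vertices takes $O(1)$ time.
\end{lemma}

\begin{proof}
Write the subsets of each $B(v)$ as increasing lists. There are at most $2^kn$ lists, each of length at most $k$, so one radix sort brings equal lists together and sets up the pointers in $O(n)$ time. Initially $i=1$, $S=\emptyset$, and all masks and counts are zero.

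Each vertex contributes to at most one counter, which it finds in constant time in its own array. Changing $i$ by one affects the contribution of one vertex. Inserting or deleting $x$ affects the stored values and contributions only of $x$ and its neighbors.

An exposed vertex $u$ has all of its $S$-neighbors in $X$, so it lies outside $B(X)$ exactly when $\late(u)=0$. The number of exposed vertices outside $B(X)$ is therefore
\[
\sum_{Y\subseteq X}\cnt(Y).
\]
Since $X\subseteq B(i)$, we can read these counters through the array of vertex $i$. If the sum is positive, the test fails. Otherwise it remains to check that none of the at most $k^2$ vertices $u\in B(X)\setminus B(i)$ is exposed. Such a vertex is earlier than $i$ and outside $S$, so it is exposed exactly when $|\early(u)|+\late(u)=|N(u)\cap X|$. The right side takes constant time to compute, because two vertices are adjacent exactly when the earlier one is in the list $B(\cdot)$ of the later one.
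\end{proof}

\begin{theorem}\label{thm:sparse}
For every fixed $k$, the maximal independent sets of an $n$-vertex $k$-degenerate graph can be listed with $O(n)$ delay and $O(n)$ space.
\end{theorem}

\begin{proof}
Run Listing~\ref{lst:search}, using Lemma~\ref{lem:counters}. Along a root-to-leaf path, a vertex $x$ can be inserted only on the step to level $x$, and so it is also deleted at most once. Traversing the whole path in either direction, including the tests at its nodes, therefore takes time $O(n+\sum_x\deg x)=O(n)$. The delay is at most the cost of two such traversals. The stack has at most $n+1$ frames, each of which stores only $i$ and~$X$.
\end{proof}

This includes Eppstein's general bound of $O(nT(n))$ per set, where $T(n)\ge1$ is the update time of a dominance structure. To deduce his two specific bounds, recall that a graph is \emph{$k$-orientable} if it has an orientation with all out-degrees at most $k$. Each of its subgraphs then has average degree at most $2k$, so it is $2k$-degenerate. As usual, a minor-closed family is assumed to exclude some graph. Mader~\cite{Mad} proved that, for each graph $H$, the graphs with no $H$ minor have bounded average degree. Thus every minor-closed family has bounded degeneracy.

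\begin{corollary}
In any fixed minor-closed family, and in the $k$-orientable graphs for any fixed $k$, all maximal independent sets can be listed in $O(n)$ time per set, with $O(n)$ delay and $O(n)$ space.
\end{corollary}

\section{Bounded Degree Independent Sets}\label{sec:degree}

When the degree is bounded, each node of the tree takes constant time even without the counters. It suffices to choose a numbering for which the levels grow geometrically, so that the last level pays for the others. This general principle is familiar in enumeration; see Uno~\cite{Uno}.

\begin{lemma}\label{lem:double}
Let $uv$ be an edge of a graph $H$, and form $H'$ by deleting $u$, $v$, and all their neighbors. Then $H$ has at least twice as many maximal independent sets as $H'$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal independent set of $H'$. Extend $I\cup\{u\}$ and $I\cup\{v\}$ to maximal independent sets of $H$. The two extensions differ, since $u$ and $v$ are adjacent. Each meets $V(H')$ in exactly $I$, by the maximality of $I$, so different sets $I$ have different extensions.
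\end{proof}

\begin{theorem}\label{thm:degree}
Let $G$ have $n$ vertices, maximum degree at most $\Delta$, where $\Delta\ge1$, and $M$ maximal independent sets. These sets can be listed in total time $O(\Delta^3n+\Delta^4M)$, with delay $O(\Delta^3n)$ and space $O(\Delta n)$. In particular, bounded degree graphs take constant time per set.
\end{theorem}

\begin{proof}
While the remaining graph has an edge, delete its endpoints and their remaining neighbors, and give these at most $2\Delta$ vertices the largest unused numbers. Give the smallest numbers to the independent set left at the end. This takes one pass through the edges.

Let $n=n_0>n_1>\dots>n_t$ be the successive numbers of remaining vertices, and let $M_i$ be the number of nodes at level $i$. The sequence $M_i$ is nondecreasing by Lemma~\ref{lem:children}, and $M_{n_j}\le M/2^j$ by Lemma~\ref{lem:double}. Also $M_i=1$ for $i\le n_t$, since $G_i$ then has no edges. So the number of nodes in the tree is
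\[
\sum_{i=0}^n M_i\;\le\; n_t+1+\sum_{j=0}^{t-1}2\Delta\,\frac{M}{2^j}\;\le\; n+1+4\Delta M.
\]

Run Listing~\ref{lst:search} with $S$ stored as a bit array. By the maximality of $S$, every exposed vertex is a neighbor of $X$. We can therefore perform the test by reading the adjacency lists of the at most $\Delta^2$ neighbors of $X$, and each node takes $O(\Delta^3)$ time. The total time follows from the size of the tree, and the delay and space follow from its height.
\end{proof}

\section{Sparse and Minor-Closed Domination}\label{sec:dom}

In the dynamic dominance problem, $G$ is fixed, an arbitrary vertex set $S$ changes by insertions and deletions, and a query asks how many vertices $S$ fails to dominate. For minor-closed families, far more general query structures are now available~\cite{DKT,Tor}. The structure below can be viewed as an explicit small case of the circuits of bounded depth used by Toru\'nczyk~\cite{Tor}.

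Suppose $G$ is oriented with out-degree at most a constant $k\ge1$, and let $A(v)$ be the set of out-neighbors of $v$. Call $v$ \emph{free} if neither $v$ nor any in-neighbor of $v$ is in $S$. Then $v$ is undominated exactly when it is free and $A(v)\cap S=\emptyset$.

Choose any ordering of the vertices, and write each $A(v)$ as a word in increasing order. The prefixes of these words form a trie of depth at most $k$. Let $\ell(x)$ be the number of trie nodes whose last letter is $x$. We store the following.
\begin{itemize}
\item For each vertex $v$, its number of in-neighbors in $S$, a pointer to the node $A(v)$, and a list of the nodes whose last letter is $v$.
\item For each trie node $p$, the value
\[
f(p)=\bigl|\{v\text{ free}:A(v)=p\}\bigr|+\sum_{\substack{px\text{ a child of }p\\ x\notin S}}f(px).
\]
\end{itemize}

\begin{lemma}\label{lem:trie}
Given the orientation and ordering, this structure takes $O(n)$ space and construction time. A query takes $O(1)$ time, and inserting or deleting $x$ takes $O(1+\ell(x))$ time.
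\end{lemma}

\begin{proof}
Build the trie by radix sorting, and compute $f$ from the leaves up. By induction, $f(p)$ counts the free vertices whose word consists of $p$ followed by letters outside $S$. The value at the root thus answers the query.

Inserting or deleting $x$ can change freeness only for $x$ and the members of $A(x)$. It also switches off or on the $\ell(x)$ summands of the form $f(px)$. Make these changes one at a time. Each alters one term of one value $f(p)$, and we pass the difference up the trie until we reach the root or a summand that is switched off. This takes at most $k$ steps per change.
\end{proof}

Eppstein's two bounds now correspond to two orderings.

\begin{theorem}
For fixed $k\ge1$, dynamic dominance in a $k$-orientable graph can be solved with $O(n)$ space, polynomial preprocessing time, $O(1)$ query time, and $O(n^{1-1/k})$ update time.
\end{theorem}

\begin{proof}
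Find an orientation by bipartite matching, assigning each edge to one of $k$ copies of one of its endpoints. Order the vertices by nonincreasing degree, and let $x$ be the $r$th vertex. Then $\ell(x)\le\deg x\le 2kn/r$. A node ending in $x$ is determined by a set of at most $k-1$ of the $r-1$ earlier vertices, so also $\ell(x)\le r^{k-1}$. The smaller of these bounds is at most $(2kn)^{1-1/k}$. Apply Lemma~\ref{lem:trie}.
\end{proof}

The counting argument in the next proof is Eppstein's~\cite[Lemma~1]{Epp}, and the halving follows his peeling of the graph in rounds. Here they serve only to choose the ordering.

\begin{theorem}
In any fixed minor-closed family, dynamic dominance can be solved with $O(n)$ space and preprocessing time, and $O(1)$ time per query or update.
\end{theorem}

\begin{proof}
Choose $k\ge1$ so that all graphs in the family are $k$-degenerate, and orient $G$ by taking $A(v)=B(v)$ in a degeneracy numbering. For $Q\subseteq V(G)$, let $\mathcal A_Q$ be the family of distinct nonempty sets $A(v)\cap Q$ with $v\in V(G)$.

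We claim that $|\mathcal A_Q|\le c|Q|$, where $c=1+k+2^k$. The vertices of $Q$ contribute at most $|Q|$ sets. Starting from $H=G[Q]$, consider each $v\notin Q$ in turn, and if $A(v)\cap Q$ contains a pair that is nonadjacent in $H$, join one such pair. Each new edge comes from contracting a path through a different vertex $v$. So the final $H$ is a minor of $G$, and is $k$-degenerate. Hence at most $k|Q|$ vertices add an edge. For each other $v\notin Q$, the set $A(v)\cap Q$ is a clique of $H$. There are at most $2^k|Q|$ nonempty cliques, since each consists of a vertex and some of its earlier neighbors in a degeneracy numbering of $H$. This proves the claim.

Members of $\mathcal A_Q$ have size at most $k$, so at least half the vertices of $Q$ lie in at most $2ck$ members each. To order the vertices for the trie, start with $Q=V(G)$, place these vertices last among $Q$, remove them from $Q$, and repeat. If $x$ is removed from $Q$ in some round, then all vertices preceding $x$ belong to that round's $Q$. Every trie node ending in $x$ is therefore a prefix of a member of $\mathcal A_Q$ containing $x$, and $\ell(x)\le2ck$.

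A round takes $O(|Q|)$ time: we count occurrences in $\mathcal A_Q$, restrict its members to the surviving vertices, renumber those vertices consecutively, and remove duplicates by radix sorting. Since $|Q|$ at least halves in each round, the ordering takes $O(n)$ time in total. Apply Lemma~\ref{lem:trie}.
\end{proof}

\section{Conclusions}

The classical search tree for maximal independent sets is enough to match or improve each of the sparse graph enumeration bounds of~\cite{Epp}. A degeneracy ordering makes each path of the tree cheap to traverse, and for bounded degree a second ordering makes the whole tree small.

The constant in Theorem~\ref{thm:sparse} is still exponential in $k$, because of the sum over subsets of $X$. Can the delay be reduced to $k^{O(1)}n$? We also do not know whether, with a suitable implicit representation of the output, constant time per set is possible for planar graphs or for all graphs of bounded degeneracy. Lemma~\ref{lem:double} holds for these graphs, but one application of it may delete many vertices.

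\end{document}
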